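# Complete symbolic dynamics of the Lorenz equations at large Rayleigh number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical symbolic dynamics indicates that the Lorenz equations with $\sigma=10$ and $b=8/3$ stop bifurcating once the Rayleigh number $r$ is large. We prove this. For all sufficiently large $r$ there is exactly one periodic orbit, the symmetric orbit $(LR)^\infty$, and it attracts every trajectory that does not tend to an equilibrium. All symbolic sequences on the global attractor are listed. Each nonzero equilibrium is joined to the origin by exactly one orbit, and this connection is transversal. The flow is therefore Morse–Smale, and its topological type no longer depends on $r$. The proof uses no computer assistance. It does not give a numerical value for the threshold in $r$.

## I. INTRODUCTION

A symbolic description of a flow makes two claims: that certain sequences occur, and that no others do. For differential equations the second claim is usually the harder one. It concerns orbits of every length, including those too unstable to be detected. Here we establish both claims, on an unbounded parameter interval, for the Lorenz equations [1]
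$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz \tag{1}$$
at the classical values $\sigma=10$, $b=8/3$.

We recall some standard facts [2]. The system is invariant under $(x,y,z)\to(-x,-y,z)$. It has a compact global attractor $\mathcal A$, the union of all trajectories bounded in both directions of time. For $r>1$ the equilibria are the origin $O$, a saddle with two unstable separatrices, and a pair $C_\pm$ with $\pm x>0$. For $r>470/19$ the points $C_\pm$ are saddle-foci with two-dimensional unstable manifolds.

Hao, Liu and Zheng [3] built a symbolic dynamics for (1) from computed Poincaré maps. They listed the periodic orbits up to period 6 at selected values of $r$ and catalogued many stable windows. The last window belongs to the symmetric orbit $(LR)^\infty$ and was followed up to $r=10000$. They reported no qualitative change beyond about $r=350$. Such computations cannot exclude long orbits, narrow windows, or a return of chaos at larger $r$.

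The rigorous results known to us are of three kinds.

1. Chaos has been proved at particular values, such as $r=28$ [4,5] and $r=18$ [6], and studied near special heteroclinic parameters [7,8].
2. For small $r$ all trajectories converge to equilibria [9].
3. For large $r$ a stable symmetric periodic orbit exists. The periodic orbits that continue regular orbits of the integrable limit $r=\infty$ have been classified [2,10–12].

Results of the third kind do not cover trajectories that cross the separatrix of the integrable limit. Sparrow [2], Fowler [13] and Pokrovskii [14] studied such crossings asymptotically. They found that, depending on $\sigma$ and $b$, repeated crossings can produce further periodic orbits and complicated invariant sets. Large $r$ alone is thus no reason for simple dynamics. To our knowledge, these orbits have not been excluded at the classical values.

To name a trajectory we write $R$ at each local maximum of $|x|$ with $x>0$, and $L$ at each one with $x<0$. As in [3], the absolute period of a closed orbit is its number of upward crossings of the plane $z=r-1$.

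**Theorem.** *Let $\sigma=10$ and $b=8/3$. There is an $r_0$ such that the following hold for all $r\ge r_0$.*

1. *There is exactly one periodic orbit $\Gamma$. It is symmetric, hyperbolic and attracting, with absolute period 2. Every trajectory tends to $O$, $C_+$, $C_-$ or $\Gamma$.*

2. *Up to symmetry, the nonconstant trajectories in $\mathcal A$ are the following.*

| Trajectory | Comes from | Tends to | Sequence |
|---|---|---|---|
| $\Gamma$ | $\Gamma$ | $\Gamma$ | $\cdots RLRL\cdots$ |
| the unstable separatrix of $O$ starting with $x>0$ | $O$ | $\Gamma$ | $RLRL\cdots$ |
| exactly one trajectory of $W^u(C_+)$ | $C_+$ | $O$ | $\cdots RRR$ |
| all other trajectories of $W^u(C_+)$ | $C_+$ | $\Gamma$ | $\cdots RRRLRLR\cdots$ |

3. *The manifolds $W^u(C_\pm)$ meet $W^s(O)$ transversally. The flow is Morse–Smale, and all the flows with $r\ge r_0$ are topologically equivalent.*

In particular, chaos, homoclinic orbits and all periodic windows other than that of $\Gamma$ are confined to a bounded range of $r$.

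The plan is as follows. Section II passes to averaged equations in a form that remains valid on the separatrix. Section III determines their bounded solutions. The key step there is an explicit trapping curve, constructed in Appendix B, which prevents repeated crossings. Section IV returns to finite $r$ and obtains the symbolic sequences. Section V treats the connecting orbits.

The averaged equations and the existence of $\Gamma$ are known, and so in substance is Proposition 3. We include their derivations to keep the argument complete. Throughout, $c$ and $C$ denote positive constants independent of $r$.

## II. SLOW VARIABLES AND THE AVERAGED EQUATIONS

### Duffing form and an exact identity

We use the familiar reduction to a Duffing oscillator, which goes back to Yudovich. Put
$$\varepsilon=\frac1{\sqrt{10(r-1)}},\quad X=\frac{x}{\sqrt{20(r-1)}},\quad V=\frac{y-x}{\sqrt2\,(r-1)},\quad p=1-\frac{z-x^2/20}{r-1},$$
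and $W=p-X^2=1-z/(r-1)$. Then (1) becomes
$$\varepsilon\dot X=V,\qquad \varepsilon\dot V=XW-11\varepsilon V,\qquad \dot p=\tfrac83(1-p)-\tfrac{52}3X^2 . \tag{2}$$

The last equation gives $p\le1$ on $\mathcal A$, that is, $x^2\le20z$. The function $S=y^2+(z-r)^2$ satisfies $\dot S\le-2S+br^2$, so $S\le4r^2/3$ on $\mathcal A$. Hence $X,V,p$ are bounded on $\mathcal A$, uniformly for $r\ge2$.

Define
$$H=\tfrac12V^2-\tfrac12pX^2+\tfrac14X^4,\qquad B=\sqrt{p^2+4H}=\sqrt{2V^2+W^2}.$$
As is usual for Lyapunov functions of the Lorenz system (see [15]), we add cross terms to the energy:
$$G=H+\tfrac{85}9\,\varepsilon XV+\nu\varepsilon^2X^2,\qquad \nu=\tfrac{6035}{162}.$$
From $\dot H=-11V^2-\frac12\dot pX^2$ and $\varepsilon\frac{d}{dt}(XV)=V^2+X^2W-11\varepsilon XV$ one obtains the exact identity
$$\dot G=-\lambda G+\tfrac{83}9\left(p-p_*+\tfrac{28}{83}\nu\varepsilon^2\right)X^2,\qquad \lambda=\tfrac{28}9,\quad p_*=\tfrac{12}{83}. \tag{3}$$

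### The limit $r\to\infty$

In the fast time $t/\varepsilon$, the limit of (2) is the Duffing oscillator with $p$ and $H$ constant. For $H>0$ its orbit visits both signs of $X$. For $H<0$ it stays in one well. Let $m(p,H)=\langle X^2\rangle$ be the time average of $X^2$. In terms of the complete elliptic integrals $K,E$ of modulus $k$,
$$m=\begin{cases}B\,\psi(p/B),\quad \psi(\mu)=2E/K-1+\mu,\quad k^2=(1+\mu)/2, & H>0,\\ 0,& H=0,\\ (p+B)E/K,\quad k^2=2B/(p+B),& H<0.\end{cases}$$
This function is continuous. Since $K$ grows logarithmically as $k\to1$,
$$m\ge c/\log(1/|H|)\qquad\text{for } p_*\le p\le1 \text{ and small } H\ne0. \tag{4}$$
The virial relation $\langle V^2\rangle=\langle X^4\rangle-pm$ gives
$$\langle X^4\rangle=\tfrac43(H+pm),\qquad \langle V^2\rangle=\tfrac13(4H+pm). \tag{5}$$

With a prime denoting $d/ds$, where $s=2t/9$, the averaged equations are
$$p'=12(1-p)-78m,\qquad H'=-14H+\tfrac12(83p-12)\,m. \tag{6}$$
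They imply
$$\tfrac12(B^2)'=(p-m)(12-5p)-7B^2. \tag{7}$$

The field (6) is not Lipschitz on the separatrix $H=0$, $p>0$. A solution may slide along this line and leave it later. We allow all such solutions, always with $p\le1$. A solution is called *entire* if it is defined for all $s$.

**Proposition 1.** *Let $\varepsilon_n\to0$, and choose a trajectory in each corresponding attractor. Along a subsequence, $(p,H)$ converges locally uniformly to a bounded entire solution of (6).*

*Proof.* We use the invariant-measure form of averaging [16]. The derivatives $\dot p,\dot H$ are uniformly bounded, so a convergent subsequence exists.

Every invariant probability measure of the Duffing flow on a level set of $(p,H)$ gives $X^2$ the mean $m(p,H)$. On the figure-eight this holds because the only such measure sits at the saddle. It follows that finite-time averages of $X^2$ converge to $m$ uniformly on compact sets. Otherwise a limit of empirical measures would be an invariant measure with the wrong mean.

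On any fixed interval of fast time, solutions of (2) differ from Duffing solutions by $O(\varepsilon)$. So $X^2$ may be replaced by $m$ in the limit of the integrated equations for $p$ and $G$. Since $G-H=O(\varepsilon)$, this gives (6). ∎

Let $\mathcal A_0$ be the set of limit points of the projections of $\mathcal A$ to the $(p,H)$ plane as $\varepsilon\to0$. It is compact and is a union of entire solutions of (6). Any neighbourhood of $\mathcal A_0$ contains the projection of $\mathcal A$ when $\varepsilon$ is small. The equilibria $C_\pm$ project to the point $C_0$ with $p=2/15$, $B=0$.

## III. BOUNDED SOLUTIONS OF THE AVERAGED EQUATIONS

### A trapping region

By (6), the quantity $e^{14s}H$ is nonincreasing for $p\le p_*$ and nondecreasing for $p\ge p_*$. So solutions can fall into the wells only to the left of the point $T=(p_*,0)$, and can escape only to its right. We must show that an escaping solution never falls back.

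Put $d=p_*-p$ and $\Psi=H-0.3\,d^2$. Using $p+d=12/83$, we find
$$\Psi'+14\Psi=d\,(42.6\,p+45.6\,d-88.3\,m). \tag{8}$$

Appendix B constructs a simple piecewise smooth curve $\Pi$ with these properties:

- It starts on the line $p=1$, ends at $T$, and lies in $H>0$ except at $T$.
- Near $T$ it is the half-parabola $\Psi=0$, $p\le p_*$.
- At every point other than $T$, the field (6) crosses it strictly into the compact region $\mathcal D$ bounded by $\Pi$, $H=0$ and $p=1$.

**Proposition 2.** *The sets $\mathcal D$ and $\mathcal D\cup\{H<0\}$ are forward invariant. A solution that arrives at $T$ lies outside both just before its arrival.*

*Proof.* No solution leaves $\mathcal D$ through $\Pi\setminus\{T\}$. None leaves through $H=0$, $p>p_*$, because $e^{14s}H$ is nondecreasing there. At $T$ we have $p'>0$, so the solution moves into $p>p_*$, $H\ge0$, and stays in $\mathcal D$.

Suppose that a solution reaches $H=0$ with $p\le p_*$. There $p'>0$, so $p<p_*$ just before, and hence $H\ge0$ just before. Thus a solution coming from $H<0$ can reach $H=0$ only with $p>p_*$, which is in $\mathcal D$.

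Finally, $m$ is small near $T$, so the right side of (8) is positive just before an arrival at $T$. Hence $\Psi<0$ at those times, and the solution is outside $\mathcal D$. ∎

### The half-plane $H>0$

**Proposition 3.** *In $H>0$ the system (6) has no periodic orbit and exactly one equilibrium $F$. This equilibrium is a hyperbolic sink and has $p>p_*$.*

*Proof.* Let $I_j=\oint X^j\,dX/V$ and $J=\oint V\,dX$. Then $I_0$ is the period, $I_2=mI_0$, $\partial_HJ=I_0$, and $\partial_pI_j=\frac12\partial_HI_{j+2}$. By (5),
$$\partial_p(I_0p')+\partial_H(I_0H')=-12I_0-\partial_H\!\left(66HI_0+\tfrac{33}2pI_2\right)=-12I_0-\tfrac{99}2\partial_HJ=-\tfrac{123}2I_0.$$
Dulac's criterion excludes periodic orbits. The same identity shows that every equilibrium has negative trace.

Equilibria lie on the curve $H=h(p)=(1-p)(83p-12)/182$, $p_*<p<1$. They are the zeros of
$$g(p)=m(p,h(p))-\tfrac2{13}(1-p).$$
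We have $g(p_*)<0$. On $(p_*,95/166]$ the function $h$ increases, and $m_p,m_H>0$ by Appendix A. So $dg/dp>0$ there.

For $95/166\le p<1$ we use $\langle X^4\rangle\le(p+B)m$, which with (5) gives $m\ge4H/(3B-p)$. On the curve, $1-B^2=(1-p)(115-75p)/91>0$. Hence $m\ge\frac43h\ge0.26(1-p)$, and $g>0$.

Thus $g$ has exactly one zero. The Jacobian determinant of (6) there equals $1092\,dg/dp>0$. Together with the negative trace, this makes $F$ a sink. ∎

By the Poincaré–Bendixson theorem, every compact $\alpha$- or $\omega$-limit set lying in $H>0$ therefore contains $F$.

### Entire solutions

**Proposition 4.**

1. *On a bounded entire solution, $H=0$ implies $p>p_*$.*
2. *The only bounded entire solution with $\sup H<0$ is $C_0$.*
3. *Every point of $\mathcal A_0$ with $H>0$ is attracted to $F$.*

*Proof.* 1. Suppose that $H=0$ and $p\le p_*$ at $s=0$. By Proposition 2 the solution lies in $Z=\{H\ge0\}\setminus\mathcal D$ for all $s<0$. Its $\alpha$-limit set $\Omega$ is a compact union of entire solutions in $\overline Z$.

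Suppose that $\Omega$ has a point with $H=0$. Then $p\le p_*$ there. A solution in $\Omega$ through this point keeps $H=0$ while $p\le p_*$, since $e^{14s}H$ cannot increase and $H\ge0$. It therefore obeys $p'=12(1-p)$, passes through $T$, and leaves $\overline Z$. This is impossible.

So $\Omega$ lies in $H>0$ and contains $F$. Since $F$ is a sink, the solution is identically $F$, a contradiction.

2. In $H<0$ we have $p>B$, and Appendix A gives $p-m\ge B^2/(4p)$. By (7),
$$(B^2)'\ge B^2\,\frac{12-33p}{2p}.$$
Also $H'>0$ when $H<0$ and $p\ge1/4$. Therefore
$$\Lambda=4H+\min(p,1/4)^2$$
is nondecreasing, and it increases strictly unless $B=0$.

On either limit set of the solution $\Lambda$ is constant, so $B=0$ there. Then $m=p$ and $p'=12-90p$, whose only bounded entire solution is $C_0$. Both limit sets thus equal $\{C_0\}$. So $\Lambda$ is constant on the solution itself, and the solution is $C_0$.

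3. By part 1 and compactness there is a $\kappa>0$ such that
$$|H|\le2\kappa\ \Longrightarrow\ p\ge p_*+2\kappa\qquad\text{on }\mathcal A_0. \tag{9}$$
By (4), it follows that $H'>0$ on $\mathcal A_0$ whenever $H$ is positive and small. A solution in $\mathcal A_0$ that starts in $H>0$ therefore has its $\omega$-limit set in $H>0$. It tends to $F$. ∎

## IV. SYMBOLIC DYNAMICS OF THE LORENZ EQUATIONS

From now on $\varepsilon$ is sufficiently small. By (3) and (9),
$$|G|\le\kappa\ \Longrightarrow\ p\ge p_*+\kappa\ \text{ and }\ \dot G\ge-\lambda G+\kappa X^2\qquad\text{on }\mathcal A. \tag{10}$$
The $z$-axis meets $\mathcal A$ only at $O$, so on every other trajectory in $\mathcal A$ the zeros of $X$ are simple. On such a trajectory (10) shows that **$G$ vanishes at most once, passing from negative to positive values.**

### The periodic orbit

Near $F$, consider the return map to the section $X=0$, $V>0$. In the $C^1$ sense it equals the identity, plus $\frac29\varepsilon I_0$ times the field (6), plus $O(\varepsilon^2)$. In a norm adapted to the sink $F$, it therefore contracts a ball about $F$ whose radius is independent of $\varepsilon$.

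Its fixed point gives a hyperbolic attracting orbit $\Gamma$, which attracts all points with $(p,H)$ in a fixed neighbourhood of $F$. The mirror image of $\Gamma$ lies in that neighbourhood too, so $\Gamma$ is symmetric. On the limiting Duffing orbit $p>0$ and $H>0$, so $W$ has four simple zeros per period. The absolute period is therefore 2.

**Proposition 5.** *A trajectory in $\mathcal A$ with $G>0$ at some time tends to $\Gamma$. From that time on its letters alternate.*

*Proof.* We first show that $G$ reaches a fixed level $\eta>0$, independent of $\varepsilon$. Take $\eta\le\kappa/(32\lambda)$ and suppose that $0<G\le\eta$ for all later times.

In the strip $|X|\le1/4$, the definition of $G$ and the bound $p\ge p_*$ give
$$V^2\ge G+X^2/20. \tag{11}$$
So $X$ is monotone during each passage through the strip.

Each passage ends. Otherwise (11) would force $X\to0$ at an exponential rate at least $1/(\sqrt{20}\,\varepsilon)$. But $e^{\lambda t}G$ increases, so $|X(t)|=\varepsilon^{-1}\int_t^\infty|V|$ cannot decay faster than $e^{-\lambda t/2}$.

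During one passage, $G$ loses at most
$$\lambda\int G\,dt=\lambda\varepsilon\int\frac{G}{|V|}\,|dX|\le\tfrac12\lambda\varepsilon\sqrt\eta.$$
The following excursion into $|X|\ge1/4$ lasts at least $c\varepsilon$, because it begins with $|V|\ge1/(4\sqrt{20})$ and $|\dot V|\le C/\varepsilon$. Throughout the excursion $\dot G\ge\kappa/32$. If $\eta$ is small, each passage and excursion together raise $G$ by at least $c\varepsilon$. This contradicts $G\le\eta$.

Points of $\mathcal A$ with $G\ge\eta$ project close to the compact set $\mathcal A_0\cap\{H\ge\eta/2\}$, which lies in the basin of $F$. Averaging over a bounded time brings them into the fixed neighbourhood of $F$. They therefore tend to $\Gamma$.

For the letters, suppose that $V=0$ and $G>0$. Then $X\ne0$. If $X^2\le p$, then $0<G\le X^2(\nu\varepsilon^2-p/4)$. This forces $p=O(\varepsilon^2)$ and $G=O(\varepsilon^4)$, contrary to (10). Hence $W<0$, and every critical point of $X$ is a nondegenerate maximum of $|X|$. Consecutive maxima are thus separated by exactly one zero of $X$. ∎

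### Trajectories that stay in a well

**Proposition 6.** *A trajectory in $\mathcal A$ with $G\le-\kappa$ at all times is $C_+$ or $C_-$.*

*Proof.* By Propositions 1 and 4, such a trajectory stays in any prescribed neighbourhood of $C_+$ or of $C_-$ once $\varepsilon$ is small. Put $\xi=p-2/15$, so that $\dot p=-20\xi+\frac{52}3W$, and let
$$U=B^2-\xi^2+\varepsilon\frac VX\left(\tfrac{224}3\xi-28W\right).$$
With $\ell^2=V^2+W^2+\xi^2$, differentiation gives
$$\dot U=12V^2+\tfrac{20}3W^2+40\xi^2+O\big((\varepsilon+\ell)\ell^2\big).$$
So $U$ increases strictly away from the equilibrium, in a neighbourhood independent of $\varepsilon$. A trajectory contained in this neighbourhood tends to the equilibrium in both directions of time. Then $U$ is constant on it, and it is the equilibrium. ∎

### The list of sequences

Take a nonconstant trajectory in $\mathcal A$. There are two cases.

*Case 1: $G<0$ at some time.* While $-\kappa\le G<0$ we have $\dot G\ge\lambda|G|$. Hence $G\le-\kappa$ at all sufficiently early times. By Proposition 6 the trajectory comes from $C_+$ or $C_-$, and it must later rise above $G=-\kappa$.

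If $G$ then becomes positive, the trajectory tends to $\Gamma$. Otherwise $G$ increases to $0$, so $G\equiv0$ on the $\omega$-limit set, and that set is $\{O\}$. Since $G=V^2/2$ at $X=0$, the sign of $X$ cannot change while $G<0$. A trajectory from $C_+$ therefore has the sequence $\cdots RRRLRLR\cdots$ or $\cdots RRR$.

*Case 2: $G>0$ at all times.* The trajectory tends to $\Gamma$ and all its letters alternate. If it is not $\Gamma$, its $\alpha$-limit set avoids the basin of $\Gamma$. By Proposition 5 we have $G\equiv0$ on that set, so the set is $\{O\}$. The trajectory is then a separatrix of $O$. Both separatrices belong to this case, since Case 1 trajectories come from $C_\pm$.

Now take any trajectory in $\mathbb R^3$ that does not tend to $\Gamma$. Its $\omega$-limit set lies in $\mathcal A$ and avoids the basin of $\Gamma$, so it contains neither separatrix of $O$. A limit set that contains a hyperbolic saddle and some other point also contains an orbit of the saddle's unstable manifold. So if our limit set contains $O$, it equals $\{O\}$. If it does not, it contains no nonconstant trajectory and equals $\{C_+\}$ or $\{C_-\}$.

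This proves part 1 of the Theorem. It also proves part 2, except for the number of connections from $C_+$ to $O$.

## V. CONNECTING ORBITS AND STRUCTURAL STABILITY

In $X>0$, $B>0$, introduce an angle by $W=B\cos\phi$, $\sqrt2V=B\sin\phi$. Then $X^2=p-B\cos\phi$ and
$$\dot B=\dot p\cos\phi-11B\sin^2\phi,\qquad \dot\phi=\frac{\sqrt2X}\varepsilon-11\sin\phi\cos\phi-\frac{\dot p}B\sin\phi. \tag{12}$$
The maxima of $X$ form the section $\Sigma=\{\phi=\pi\}$, with coordinates $(p,H)$. We compare the traces of $W^u(C_+)$ and $W^s(O)$ on $\Sigma$.

### The unstable manifold of $C_+$

Put $\zeta=\xi/B$. In the variables $(B,\zeta,\phi)$ the equations extend smoothly to the invariant set $B=0$. At $B=\zeta=0$ the averaged field has a hyperbolic saddle. Its eigenvalues in the time $t$ are $19/6$ and $-139/6$, the second belonging to the line $B=0$.

On compact sets with $H<0$, the return map is the identity, plus $\varepsilon$ times a positive multiple of the averaged field, plus $O(\varepsilon^2)$. Its $\lfloor1/\varepsilon\rfloor$-th iterate therefore converges in $C^1$ to the time-one map of that multiple. Local unstable manifolds depend continuously on a map in the $C^1$ topology. Hence the trace of $W^u(C_+)$ converges in $C^1$, on compact pieces, to the averaged unstable separatrix of $C_0$.

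Along this separatrix $B^2\ge\Lambda>0$. It lies in $\mathcal A_0$, and by Proposition 4 it comes arbitrarily close to $H=0$. Near that level, (4) and (9) give $H'\ge c/\log(1/|H|)$.

Fix a new small number $\eta>0$; the constants below do not depend on it. For small $\varepsilon$, every nonconstant trajectory of $W^u(C_+)$ has a maximum, at a time $t_0$, with $-2\eta\le G\le-\eta$. There the tangent $(\delta p,\delta H)$ to the trace, oriented away from $C_+$, satisfies
$$\delta H>0,\qquad |\delta p|\le C\log(1/\eta)\,\delta H. \tag{13}$$

### The stable manifold of $O$

In the fast time, the segment $X=V=0$, $p_*\le p\le1$, is normally hyperbolic, also at $\varepsilon=0$. By Fenichel's theorem [17], its local stable manifold depends smoothly on $\varepsilon$. This manifold consists of the trajectories that stay in a small fixed neighbourhood $|X|\le X_0$, $|V|\le2X_0$, and they all tend to $O$. We take $X_0\le\min(1/4,\sqrt\kappa)$.

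Following this manifold backward along the Duffing homoclinic loop, for a bounded fast time, gives a curve in $\Sigma$:
$$H=\varepsilon\,\theta(p,\varepsilon),\qquad |\theta|+|\theta_p|\le C. \tag{14}$$
As at $\varepsilon=0$, points just above the curve leave the neighbourhood with $X<0$. Points just below it leave with $X>0$.

### Transversality

Consider a trajectory from $C_+$ to $O$, and put $u=-G>0$. The definition of $G$ gives $|V|\le2X$ and $u\le X^2$. When the trajectory enters $X\le X_0$ for the last time, it lies on the local stable manifold. Its last maximum, at a time $t_1$, therefore lies on the curve (14).

After $t_1$ we have $X\ge X_0$ for a time at least $c\varepsilon$. By (10), $G$ gains at least $c\varepsilon$ during this time while remaining negative. Consequently, on $[t_0,t_1]$,
$$c\varepsilon\le u\le2\eta,\qquad \dot u\le-\lambda u-\kappa X^2,\qquad X^2\ge c\varepsilon. \tag{15}$$
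Also $B\ge c$ there. By (12), $\varepsilon\dot\phi\ge X$, so $\phi$ may serve as the independent variable.

We transport the tangent vector by taking variations at fixed $\phi$. From $B\,\delta B=p\,\delta p+2\,\delta H$ we get
$$\delta(X^2)=\frac{2V^2-X^2W}{B^2}\,\delta p-\frac{2W}{B^2}\,\delta H=O(X^2|\delta p|+|\delta H|),\qquad \delta(V^2)=\frac{2V^2\,\delta B}B.$$
It follows from (12) that $\delta(\dot\phi)/\dot\phi=O(|\delta p|+X^{-2}|\delta H|)$.

For $f=p$ or $f=H$, the variational equation is
$$\frac d{dt}\delta f=\delta(\dot f)-\dot f\,\frac{\delta(\dot\phi)}{\dot\phi}.$$
Since $\dot p=O(1)$ and $\dot H=-11V^2-\frac12\dot pX^2=O(X^2)$, we obtain
$$\frac d{dt}\delta p=O(|\delta p|+X^{-2}|\delta H|),\qquad \frac d{dt}\delta H=O(X^2|\delta p|+|\delta H|).$$
Using $2|\rho|\le X^{-2}+X^2\rho^2$, we find that the slope $\rho=\delta p/\delta H$ obeys
$$|\dot\rho|\le C\,(X^{-2}+X^2\rho^2). \tag{16}$$

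To integrate $X^{-2}$ we use the exact relation
$$\varepsilon\frac d{dt}\frac VX=-\frac{X^2}2-\frac{2H}{X^2}-11\varepsilon\frac VX.$$
As $-H=u+O(\varepsilon X^2)$, it gives
$$\frac2{X^2}=\frac\varepsilon u\,\frac d{dt}\frac VX+\frac{X^2}{2u}+O\!\left(\frac\varepsilon u\right).$$
The first term integrates by parts to $O(\varepsilon/u)$, because $V/X$ is bounded and $1/u$ is monotone. The third also integrates to $O(\varepsilon/u)$, because $dt\le|du|/(\lambda u)$. Both are bounded, by (15). For the second term we use $X^2dt\le|du|/\kappa$. Thus
$$\int_{t_0}^t X^{-2}\,dt\le C+C\log\frac{u(t_0)}{u(t)}.$$

As long as $|\rho|\le u^{-1/4}$, we also have $\int_{t_0}^t X^2\rho^2\,dt\le C\sqrt\eta$. Then (13) and (16) give $|\rho|\le C\log(1/u)$. For small $\eta$ this is strictly less than $u^{-1/4}$, so the bound persists up to $t_1$. The tangent vector never vanishes and $\rho$ stays finite, so $\delta H$ stays positive.

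At $t_1$ we therefore have $|\rho|\le C\varepsilon^{-1/4}$, and
$$\delta H-\varepsilon\theta_p\,\delta p\ge(1-C\varepsilon^{3/4})\,\delta H>0.$$
At every connection, the trace of $W^u(C_+)$ thus crosses the curve (14) **transversally and from below to above.**

### Counting the connections

Take a point of the trace near $C_+$ that is not on a connection. Let $n$ be the number of maxima on its forward trajectory before the first zero of $X$. This number is finite. It is also locally constant, because the zero is simple and $W=\pm B\ne0$ at all earlier critical points.

Now move along the trace, away from $C_+$, through a connection. Just before it, the trajectory passes near $O$ and follows the separatrix with $X>0$. This adds exactly one maximum before the first zero. Just after it, the trajectory leaves $O$ with $X<0$ and adds none. No maxima occur near the axis, where $W>0$.

Thus connections are isolated, and $n$ drops by exactly one at each of them. They form a closed set, since the basin of $\Gamma$ is open. Between a point and its image under the return map, $n$ also drops by exactly one. Such an arc therefore contains exactly one connection. This completes part 2 of the Theorem.

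### Structural stability

The function $x^2+y^2+(z-r-10)^2$ decreases along the flow outside a large ball. We may therefore modify the field far away, without changing its orbit structure, so that infinity becomes a hyperbolic source on $S^3$. This can be done locally uniformly in $r$.

All limit sets are then among finitely many hyperbolic equilibria and periodic orbits, and there are no cycles between them. The only connections between saddles are the two from $C_\pm$ to $O$, and they are transversal. The flow is thus Morse–Smale.

Morse–Smale flows on a closed manifold are structurally stable [18]. The topological type is therefore locally constant on $[r_0,\infty)$, and hence constant. This proves part 3. ∎

## VI. CONCLUDING REMARK

The catalogue of [3] does have a last entry: for large $r$ no periodic orbit other than $(LR)^\infty$ exists, whatever its length or stability. Together with [4,5], the Theorem shows that the set of $r$ for which the classical Lorenz flow has positive topological entropy is nonempty and bounded.

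The threshold $r_0$ comes from compactness arguments and has not been estimated. In particular, we have not proved that it lies below 350, or below 10000. The trapping curve is fitted to $\sigma=10$, $b=8/3$, and we make no claim for other values.

## Appendix A. Properties of the mean $m$

For $H>0$ put $\mu=p/B\in(-1,1)$. The standard formulas for $dK/dk$ and $dE/dk$ give
$$2(1-\mu^2)\psi_\mu=1-\mu^2-\psi^2. \tag{A1}$$
Differentiating once more,
$$\psi_{\mu\mu}=-\frac{\psi\,[1-(\psi-\mu)^2]}{2(1-\mu^2)^2}.$$
Since $|\psi-\mu|=|2E/K-1|<1$, the function $\psi$ is concave. Therefore
$$m_p=\tfrac12[1-(\psi-\mu)^2]>0,\qquad m_H=\tfrac2B(\psi-\mu\psi_\mu)\ge\tfrac2B\psi(0)>0.$$

Let $k'=\sqrt{(1-\mu)/2}$. Gauss's arithmetic-geometric mean series for $1-E/K$ has positive terms [19]. Its first three terms give
$$1-E/K\ge\tfrac12k^2+\tfrac14(1-k')^2+\tfrac18\big(1-\sqrt{k'}\big)^4,$$
that is,
$$\psi\le\tfrac12(1-k')(1+3k')-\tfrac14\big(1-\sqrt{k'}\big)^4. \tag{A2}$$
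Moreover,
$$\frac{12+11\mu}{26}-\frac{(1-k')(1+3k')}2=\frac{17k'^2-26k'+10}{26}>0.$$
Hence
$$78m<36B+33p\qquad(H>0). \tag{A3}$$

For $H<0$ put $\beta=B/p<1$. On a Duffing orbit the angle $\phi$ of Section V has time density proportional to $(1-\beta\cos\phi)^{-1/2}$. Write $(1-v)^{-1/2}=\sum a_nv^n$ and $J_n=\int_0^{2\pi}\cos^n\phi\,d\phi$. We have $a_{2j+1}\ge a_{2j}/2$ and $J_{2j+2}\ge J_{2j}/2$. Therefore
$$p-m=B\langle\cos\phi\rangle=B\beta\,\frac{\sum a_{2j+1}J_{2j+2}\beta^{2j}}{\sum a_{2j}J_{2j}\beta^{2j}}\ge\frac{B^2}{4p}.$$

## Appendix B. Construction of the trapping curve

We work in the $(p,B)$ plane and put $q=1-p$. The curve $\Pi$ consists of four arcs, taken in the following order.

1. $H-q(83p+59)/312+q^4/27=1/40000$, from $p=1$ to $p=0$. It ends at a height $B_1\in(0.779,0.78)$.
2. $p=-0.159+1.25\tau^2+4.2\tau^3$ with $\tau=B-0.52$, from $B=B_1$ to $B=0.52$.
3. $p=-0.018-0.8\tau+1.125\tau^2$ with $\tau=B-0.18$, from $B=0.52$ to $B=0.18$.
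4. $H=0.3\,d^2$, from its point with $B=0.18$ and $p<0$ to $T$.

Arc 2 starts at a negative $p$. Arc 3 starts at $p=-0.15995$, and arc 4 starts at a $p\in(-0.0189,-0.018)$. So each of these arcs starts to the left of the end of the preceding one. We join them by segments on which $B$ is constant.

The resulting curve is simple. The region $\mathcal D$ lies below arc 1 and the joining segments, to the right of arcs 2 and 3, and above arc 4. On the joining segments $p\le0$, so $B'<0$ by (7). It remains to check the four arcs.

### Arc 1

Let $\Psi_1$ be the left side of its equation. From (6),
$$\Psi_1'+14\Psi_1=-\frac q{156}\left[142+415q-\tfrac{208}9q^2(78m-8.5q)\right].$$
On the arc,
$$B^2=\frac{59+24p-5p^2}{78}-\frac{4q^4}{27}+10^{-4}$$
is concave in $p$. Its tangent at $p=0.2$ gives
$$B^2\le0.6378+0.5855p\le(0.802+0.337p)^2.$$
By (A3), $78m\le74.004-45.132q$. The bracket above is therefore at least
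$$142+415q-1711q^2+1239q^3\ \ge\ 142-339q+221q^2\ >\ 0.$$
The first inequality uses $q(q-0.78)^2\ge0$, and the quadratic has negative discriminant. Since $\Psi_1>0$ on the arc, $\Psi_1'<0$.

### Arcs 2 and 3

For an arc $p=P(B)$ we need $p'-P_BB'>0$. By (6) and (7), the coefficient of $m$ in $B(p'-P_BB')$ is $-78B+P_B(12-5P)$. It is negative on both arcs. Indeed, on arc 2 we have $P_B<1.51$, $12-5P<13$ and $B\ge0.52$, while on arc 3 we have $P_B<0$.

We may therefore insert (A3), which gives $26B(p'-P_BB')\ge N$, where
$$N=78B(4-15P-12B)+P_B\,D,\qquad D=144B+182B^2-(180+60B)P+75P^2.$$

On arc 2 we have $0\le\tau\le0.26$, $P<0$ and $P_B\ge0$. Hence
$$D\ge144B+182B^2-211P=157.6418+333.28\tau-81.75\tau^2-886.2\tau^3\ge157+250\tau.$$
It follows that
$$N\ge5.8812-82.91\tau+906.7\tau^2-867.78\tau^3-4914\tau^4\ge5.88-83\tau+348\tau^2>0,$$
the last quadratic having negative discriminant.

On arc 3 we have $0\le\tau\le0.34$. Here $4-15P-12B=2.11-16.875\tau^2$ and
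$$D=35.2755+365.4\tau+60.3125\tau^2-202.5\tau^3+94.921875\tau^4.$$
Multiplying out,
$$N=1.404-48.370125\tau+536.975\tau^2-1018.546875\tau^3-531.5625\tau^4+213.57421875\tau^5.$$
The last two terms together are at least $-156.1\tau^3$. So
$$N\ge1.4-48.4\tau+536\tau^2-1175\tau^3.$$
On $[0,0.08]$ this cubic is at least $1.4-48.4\tau+442\tau^2$, which has negative discriminant. On $[0.08,0.34]$ the cubic first increases and then decreases, and its value at $0.34$ exceeds $0.72$. Thus $N>0$.

### Arc 4

Away from $T$ we have $-0.105\le\mu<1$ on this arc. Put $w=\sqrt{1-\mu^2}$, so that $d=Bw/\sqrt{1.2}$. By (8), the condition $\Psi'>0$ reads
$$88.3\,\psi<42.6\,\mu+45.6\,w/\sqrt{1.2}.$$
In the given range of $\mu$ it suffices to prove
$$\psi<\chi:=0.482\mu+0.471w.$$

By (A1), the difference $\Delta=\chi-\psi$ satisfies
$$2w^2\Delta_\mu+(\chi+\psi)\Delta=Q,\qquad Q=0.185841w^2-0.487956\,\mu w+0.232324\mu^2.$$
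The quadratic form $Q$ has at most two zeros on the half circle $w>0$. It is positive for $\mu\le0$, negative at $\mu=0.84$, and positive at $\mu=0.85$. So $\Delta$, multiplied by a positive integrating factor, increases, then decreases, then increases. Its local minimum lies in $(0.84,0.85)$.

It is therefore enough to check $\Delta>0$ at the left end and on that interval.

- At $\mu=-0.105$, (A3) gives $\psi<0.4172$, while $\chi>0.4177$.
- On $[0.84,0.85]$ we have $k'\le\sqrt{0.08}$, and (A2) gives $\psi<0.651$. The concave function $\chi$ exceeds $0.657$ at both ends.

Hence $\Delta>0$ throughout, and the field crosses all four arcs strictly into $\mathcal D$.
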